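# Non-Cohen oracle c.c.c.: limits by amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah's iteration theorem for the non-Cohen oracle c.c.c. rests on the claim that every increasing $\omega$-chain of forcing notions with commitments has an upper bound. We show that, as stated, this fails for commitments to random reals. It becomes true if extensions are required to commute with projections, which is automatic for Cohen commitments. We give a short proof of this form, for all absolutely defined c.c.c. forcing notions, and deduce the iteration theorem of length $\omega_2$.

## §0 Introduction

In [Sh:669] Shelah takes up the question of replacing Cohen forcing by, say, random forcing in the oracle c.c.c. of [Sh:f, IV]. His iterations carry *commitments*: reals $\nu_\delta$ which must stay generic over the extensions of the oracle models $M_\delta$. The main theorem, the Crucial Claim [Sh:669, 1.8], says that increasing $\omega$-chains in the resulting order $(IS,\le^*)$ are bounded. An iteration of length $\omega_2$ is then obtained using a square sequence. (Numbers refer to the 2003 arXiv version.)

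**We do not prove that statement verbatim, because it is false.** In 1.14 we give a chain such that any forcing which contains all its terms as complete subforcings puts almost all the committed random reals into one null set. No choice of limit can help, so the steps of the chain must be restricted.

We add one equation to the definition of extension, call such extensions *faithful*, and prove the theorem for them (1.9, 1.11). The rest of the generality is kept. The committed forcing notions may vary with $\delta$ and be given by names, and both oracles and commitments may grow. For Cohen commitments every extension is faithful.

Why is the proof short? In [Sh:669] the limit is assembled from countable approximations subject to ten clauses, and most of the work goes into absorbing the given forcing notions piece by piece. We start with their whole union and repeat one operation, an amalgamated free product of Boolean algebras. A single formula, $(*)$ in 1.8, yields the complete embeddings, the chain condition and the commitments. Faithfulness is what proves this formula. The corresponding step in [Sh:669] is Main Fact D, left there as a diagram chase.

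The recursion on $\omega_1$ and the use of square are Shelah's, and go back to Jensen's iteration in [DJ]. Adding a countable model's conditions to a direct limit is also the idea of the partial limits in [GKSW]. Faithfulness is a form of Brendle's correctness of diagrams [Br], and is the analogue for oracles of Kellner and Shelah's strong preservation of generics [KeSh]. The latter paper also has a chain all of whose upper bounds make a given set null. There, however, the set is a countable union of pieces made null at finite stages, which commitments forbid. Our example uses the quotient from [Sh:669, 1.7] below one extra condition.

We do not treat the extraction criterion [Sh:669, 1.17], and make no claim about the application in [BaSh].

## §1 Faithful oracle c.c.c.

**1.1 Hypothesis.** $\diamondsuit_{S^*}$ holds for a stationary set $S^*$ of countable limit ordinals. In particular CH holds.

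**1.2 Definition/Notation.** 1) We force with Boolean algebras, and smaller conditions are stronger. $A\lessdot B$ means that $A$ is a subalgebra whose predense subsets are predense in $B$. The *projection* $\pi(b)$ of $b\in B$ to a subalgebra $A$ is the least element of $A$ above $b$. If all projections exist then $A\lessdot B$, and the converse holds for complete $A$. Projections preserve joins, and $\pi(a\wedge b)=a\wedge\pi(b)$ for $a\in A$. So $a$ meets $b$ iff it meets $\pi(b)$.

2) A *model* is a countable transitive model of a fixed, sufficiently large fragment of ZFC. For an algebra $C$ in a model $M$, a homomorphism $j:C\to B$ is *$M$-complete* if $j[X]$ is predense for every predense $X\subseteq C$ in $M$. Such a $j$ preserves joins of sets in $M$, but need not be injective.

3) An *oracle* is a sequence of models $\bar M=\langle M_\delta:\delta\in T\rangle$, with $T\subseteq S^*$ and $\delta$ countable in $M_\delta$, such that $\{\delta\in T:Y\cap\delta\in M_\delta\}$ is stationary for every $Y\subseteq\omega_1$. These sets and the clubs generate a proper normal filter $\mathcal D_{\bar M}$; see [Sh:f, IV, §1]. "Almost all" refers to this filter.

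We write $\bar M^1\le\bar M^2$ if $\bar M^2$ extends $\bar M^1$ off a nonstationary set. Then $\mathcal D_{\bar M^1}$ is the restriction of $\mathcal D_{\bar M^2}$ to $\operatorname{Dom}\bar M^1$.

4) We label the elements of a structure $B$ of size $\le\aleph_1$ injectively by pairs of countable ordinals, and identify them with their labels. $B|\delta$ is the part with labels in $\delta\times\delta$. If the language is countable, $B|\delta$ is almost always an elementary substructure belonging to $M_\delta$. Two labellings almost always give the same $B|\delta$, with the translation in $M_\delta$. So statements about almost all $\delta$ do not depend on the labelling.

We recall the framework of [Sh:669, 1.5]. A definition of a c.c.c. forcing $Q$ with generic real $\eta$ is *absolute* over a model if it defines such a forcing in every generic extension, and further extensions preserve conditions, order, incompatibility and predensity of countable sets. A real is *$(Q,\eta)$-generic* if it is the value of $\eta$ under a generic filter.

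**1.3 Definition.** 1) Consider $\mathbf p=(B,\mathcal Y,\bar M)$, where $B$ is a complete algebra of size $\le\aleph_1$, $\bar M$ is an oracle, and
$$\mathcal Y=\langle(\dot\varphi_\delta,\dot\eta_\delta,\dot\nu_\delta):\delta\in S\rangle$$
consists of $B$-names, with $S\subseteq\operatorname{Dom}\bar M$ positive for $\mathcal D_{\bar M}$. For $\delta\in\operatorname{Dom}\bar M\setminus S$ we use the trivial forcing and the zero real. We call $\delta$ *good* if, with $A=B|\delta$:

- (a) $A$ is a subalgebra belonging to $M_\delta$, and in $M_\delta$, $\dot\varphi_\delta$ and $\dot\eta_\delta$ are $A$-names for an absolute definition of a c.c.c. forcing $Q_\delta$ and for its generic real;
- (b) $B$ forces that $G\cap A$ is generic over $M_\delta$ and that $\dot\nu_\delta$ is $(Q_\delta,\eta_\delta)$-generic over $M_\delta[G\cap A]$.

$IS$ is the class of those $\mathbf p$ for which almost all $\delta$ are good.

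2) $\mathbf p^1\le^*\mathbf p^2$ means that $B^1\lessdot B^2$, that $\bar M^1\le\bar M^2$, and that almost every $\delta\in S^1$ belongs to $S^2$ and carries the same names there.

The first half of (b), for almost all $\delta$, is the $\bar M$-c.c. It implies the c.c.c. [Why? A maximal antichain $X$ reflects to a predense set $X|\delta\in M_\delta$ of $B|\delta$. This set is then predense in $B$, so it equals $X$.]

Using complete algebras instead of partial orders loses nothing. If $P$ is dense in $B$, then almost always $P|\delta$ is dense in $B|\delta$ and both give the same extensions of $M_\delta$. By CH, the completion of a c.c.c. forcing of size $\le\aleph_1$ has size $\le\aleph_1$.

**1.4 Definition.** Assume 1.3(a). Working in $M_\delta$, let $A^+$ be the complete subalgebra of the completion of $A*\dot Q_\delta$ generated by $A$ and the values $[\![\eta_\delta(k)=l]\!]$. An *evaluation* is an $M_\delta$-complete homomorphism $e:A^+\to B$ which fixes $A$ pointwise and sends each $[\![\eta_\delta(k)=l]\!]$ to $[\![\dot\nu_\delta(k)=l]\!]$.

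**1.5 Fact.** 1) Given 1.3(a), there is at most one evaluation, and there is one iff 1.3(b) holds.

2) To show $\mathbf p\in IS$ it suffices to have, for almost all $\delta$, clause (a) and an evaluation for $D|\delta$, where $D$ is a dense subalgebra of $B$ of size $\le\aleph_1$. Almost always this map is the evaluation for $B|\delta$.

3) In $M_\delta$, suppose that $A$ has a projection $\pi$ onto a subalgebra $A_0$ for which 1.3(a) holds. Then $A_0^+$ is a complete subalgebra of $A^+$, and the projection $\rho:A^+\to A_0^+$ extends $\pi$.

*Proof.* 1) An evaluation is prescribed on a set of complete generators, so it is unique. If (b) holds, $(G\cap A,\nu_\delta)$ determines an $M_\delta$-generic filter $H\subseteq A^+$, and we put $e(c)=[\![c\in\dot H]\!]$. Conversely, $e^{-1}[G]$ is such a filter. As $M_\delta$ is countable, it extends to a generic filter for $A*\dot Q_\delta$.

2) $D$ satisfies the $\bar M$-c.c., so $|B|\le\aleph_1$. Almost always $D|\delta$ is dense in $B|\delta\in M_\delta$, so $(D|\delta)^+=(B|\delta)^+$. Each $b\in B|\delta$ is there a join of elements of $D|\delta$, so $e(b)\le b$. The same holds for $-b$, so $e(b)=b$.

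3) By absoluteness, maximal antichains of $Q_\delta$ in the $A_0$-extension remain maximal antichains in the $A$-extension. Hence $A_0*\dot Q_\delta$ is a complete subforcing of $A*\dot Q_\delta$, with the same generic real, as in [JuSh].

Clearly $\rho(a)\le\pi(a)$. If $(a_0,\dot q)\in A_0*\dot Q_\delta$ and $a_0\le\pi(a)$, then $(a_0\wedge a,\dot q)$ is a condition. So every nonzero element of $A_0^+$ below $\pi(a)$ meets $a$, and $\rho(a)=\pi(a)$. $\square_{1.5}$

**1.6 Definition.** Let $\mathbf p^1\le^*\mathbf p^2$, with projection $\pi:B^2\to B^1$. Almost every $\delta\in S^1$ is good for both, with the same model and names, and has $B^2|\delta$ closed under $\pi$. At any $\delta$ with these properties, 1.5 gives evaluations $e^1\subseteq e^2$ and a projection $\rho:(B^2|\delta)^+\to(B^1|\delta)^+$. The extension is *faithful at* such a $\delta$ if
$$\pi\circ e^2=e^1\circ\rho. \tag{F}$$
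It is *faithful*, written $\mathbf p^1\le_f\mathbf p^2$, if it is faithful at almost every $\delta\in S^1$.

The inequality $\le$ in (F) always holds. For trivial $B^1$, equality says that each statement about $(G\cap B^2|\delta,\nu_\delta)$ which $M_\delta[\nu_\delta]$ regards as possible is forced by some condition of $B^2$.

**1.7 Fact.** 1) The relation $\le_f$ is transitive, and extensions with $B^1=B^2$ are faithful.

2) (F) is automatic if $Q_\delta$ is Cohen forcing or trivial.

*Proof.* 1) Projections compose, and if $B^1=B^2$ they are identities.

2) The elements $a\wedge d$, with $a\in B^2|\delta$ and $d\in(B^1|\delta)^+$, are then dense in $(B^2|\delta)^+$. Both sides of (F) send $a\wedge d$ to $\pi(a)\wedge e^1(d)$, and both preserve joins of sets in $M_\delta$. $\square_{1.7}$

**1.8 Claim (amalgamation).** Let $M$ be a model and $I$ a nonempty set of ordinals. Assume:

- (a) $\langle B_\xi:\xi\in I\rangle$ is a $\lessdot$-increasing chain of complete algebras, with union $B$ and projections $\pi_\xi$;
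- (b) $C$ is a complete algebra of $M$, and $\langle C_\xi:\xi\in I\rangle$ is an increasing chain, each term of which is in $M$ a complete subalgebra of $C$, with projection $\rho_\xi$;
- (c) $e:\bigcup_\xi C_\xi\to B$ restricts to $M$-complete homomorphisms $C_\xi\to B_\xi$, and $\pi_\xi e=e\rho_\xi$ on its domain for all $\xi\in I$.

Then there are an algebra $D'\supseteq B$ and an $M$-complete $j:C\to D'$ extending $e$, such that $B\cup j[C]$ generates $D'$, all projections $\pi_\xi:D'\to B_\xi$ exist, and $\pi_\xi j=e\rho_\xi$.

*Proof.* Let $Z$ be the set of pairs $(\mathcal U,\mathcal V)$ of ultrafilters on $B$ and $C$ with $e^{-1}[\mathcal U]\subseteq\mathcal V$. Let $D'$ be the field of sets generated by
$$\hat b=\{(\mathcal U,\mathcal V)\in Z:b\in\mathcal U\},\qquad j(c)=\{(\mathcal U,\mathcal V)\in Z:c\in\mathcal V\}.$$
Both maps are homomorphisms, and $j(d)=\widehat{e(d)}$ for $d\in\operatorname{Dom}e$. For $b\in B_\xi$ and $c\in C$ we claim
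$$\hat b\wedge j(c)\ne0\iff b\wedge e\rho_\xi(c)\ne0. \tag{$*$}$$

[Why? If $(\mathcal U,\mathcal V)\in\hat b\wedge j(c)$, then $\rho_\xi(c)\in\mathcal V$, so $b\wedge e\rho_\xi(c)\in\mathcal U$. Conversely, assume the right side. The elements $b\wedge e\rho_\zeta(c)$, for $\zeta\ge\xi$, decrease. By (c) each projects to $b\wedge e\rho_\xi(c)$, so they are nonzero and lie in one ultrafilter $\mathcal U$. Any $d\in e^{-1}[\mathcal U]$ belongs to some $C_\zeta$ with $\zeta\ge\xi$ and meets $\rho_\zeta(c)$, so it meets $c$. Extend $e^{-1}[\mathcal U]\cup\{c\}$ to an ultrafilter $\mathcal V$.]

Taking $c=1$, we may identify $b$ with $\hat b$. Every element of $D'$ is a finite join of elements $b\wedge j(c)$. If $b\in B_\zeta$ and $\zeta\ge\xi$, then by $(*)$ this element has the projection $\pi_\xi(b\wedge e\rho_\zeta(c))$ in $B_\xi$. Thus all projections exist, and $\pi_\xi j=e\rho_\xi$.

Finally, let $X\in M$ be predense in $C$, and let $b\wedge j(c)\neq0$ with $b\in B_\xi$. As $e$ is $M$-complete on $C_\xi$,
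$$e\rho_\xi(c)=\bigvee_{y\in X}e\rho_\xi(c\wedge y).$$
So $b$ meets one of the terms, and by $(*)$, $b\wedge j(c)$ meets the corresponding $j(y)$. $\square_{1.8}$

**1.9 Crucial Claim.** Let $\lambda\le\omega_1$ be a limit ordinal, and let $\mathbf p_\xi=(B_\xi,\mathcal Y_\xi,\bar M^\xi)$, for $\xi<\lambda$, be a $\le_f$-increasing chain in $IS$.

1) If $\lambda<\omega_1$, the chain has a $\le_f$-upper bound. We call the algebra built in the proof a *standard limit* of the chain.

2) Suppose $\lambda=\omega_1$, and $B_\delta$ is a standard limit of $\langle\mathbf p_\xi:\xi<\delta\rangle$ for each countable limit $\delta$. Then again the chain has a $\le_f$-upper bound.

*Proof.* Put $B=\bigcup_\xi B_\xi$ and $S_\xi=\operatorname{Dom}\mathcal Y_\xi$. Fix in advance an injection $h_{B'}:B'\to\omega_1$ for each algebra $B'$ under consideration. Label $b\in B$ by $(\xi,h_{B_\xi}(b))$, where $\xi$ is least with $b\in B_\xi$.

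We first merge the oracles and the commitments. Let $S$ be the set of $\delta$ lying in some $S_\xi$ with $\xi<\min(\delta,\lambda)$, and let $\xi(\delta)$ be the least such $\xi$. For $\delta\notin S$, let $\xi(\delta)$ be the least $\xi<\min(\delta,\lambda)$ with $\delta\in\operatorname{Dom}\bar M^\xi$, if there is one. Copy the model and names at $\delta$ from $\mathbf p_{\xi(\delta)}$. This defines $\mathcal Y$, with domain $S$, and an oracle $\bar M$. A diagonal intersection of clubs shows that $\bar M^\xi\le\bar M$ for all $\xi$.

Let $I_\delta=[\xi(\delta),\min(\delta,\lambda))$. Call $\delta$ *settled* if $\mathbf p_\xi\le^*\mathbf p_\zeta$ is faithful at $\delta$ for all $\xi\le\zeta$ in $I_\delta$. By normality, and by 1.7(2) when $\delta\notin S$, almost all $\delta$ are settled. For settled $\delta$, let $e_\delta$ be the union of the evaluations $(B_\xi|\delta)^+\to B_\xi$ for $\xi\in I_\delta$. All these data at $\delta$ depend only on the chain below $\delta$.

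It suffices to find a labelled algebra $D\supseteq B$ of size $\le\aleph_1$, with projections $\pi_\xi$ onto all $B_\xi$, such that almost every settled $\delta$ satisfies:

> $(\circledast)$ $A=D|\delta$ is a subalgebra in $M_\delta$ closed under $\pi_\xi$ for $\xi\in I_\delta$, and some $M_\delta$-complete $j:A^+\to D$ fixes $A$, extends $e_\delta$, and satisfies $\pi_\xi j=e_\delta\rho_\xi$ for $\xi\in I_\delta$.

Here $\rho_\xi:A^+\to(B_\xi|\delta)^+$ is given by 1.5(3). Indeed, such a $j$ is an evaluation. By 1.5(2), the completion of $D$ forms a member of $IS$ with $\mathcal Y$ and $\bar M$. The equation in $(\circledast)$ is (F), and $\xi\in I_\delta$ for every $\delta\in S_\xi$ above $\xi$.

*Part 1.* For $\lambda\le\delta<\omega_1$ we choose algebras $D_\delta$ and families $\Gamma_\delta$, increasing and continuous in $\delta$, such that:

- $\Gamma_\delta$ is a countable family of countable predense subsets of $D_\delta$;
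- $D_\delta$ is generated by $B\cup\bigcup\Gamma_\delta$ and has projections onto all $B_\xi$.

Start with $D_\lambda=B$ and $\Gamma_\lambda=\emptyset$. Both demands survive unions of chains, since the projection of an element does not depend on the ambient algebra. New elements of $D_{\delta+1}$ get labels with first coordinate $\delta$.

Call $\delta$ *active* if it is settled and:

- (i) $A=D_\delta|\delta$ is a subalgebra in $M_\delta$ closed under all $\pi_\xi$;
- (ii) each member of $\Gamma_\delta$ is a subset of $A$ and belongs to $M_\delta$.

At an inactive stage change nothing. At an active stage apply 1.8 to $C=A^+$, $C_\xi=(B_\xi|\delta)^+$ for $\xi\in I_\delta$, and $e_\delta$, obtaining $D'$ and $j$. By 1.5(3), for $a\in A$ and $\xi\in I_\delta$,
$$\pi_\xi j(a)=e_\delta\rho_\xi(a)=\pi_\xi(a).$$
So $a$ and $j(a)$ meet the same elements of $B$. By (ii), $B\cup A$ generates $D_\delta$. Hence $b\wedge a\mapsto b\wedge j(a)$ extends to an embedding of $D_\delta$ into $D'$, which we regard as an inclusion. Put
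$$D_{\delta+1}=D',\qquad\Gamma_{\delta+1}=\{j[X]:X\in M_\delta\text{ is predense in }A^+\}.$$
Each member of $\Gamma_\delta$ is in $M_\delta$ and is predense in $A$, hence in $A^+$. So $\Gamma_\delta\subseteq\Gamma_{\delta+1}$. Since $j[A^+]\in\Gamma_{\delta+1}$, both demands follow from 1.8.

Let $D=\bigcup_\delta D_\delta$, so that $D|\delta=D_\delta|\delta$ for $\delta\ge\lambda$. Clause (i) holds almost always by 1.2(4). Each fixed member of a $\Gamma_\gamma$ is almost always a subset of $D|\delta$ lying in $M_\delta$, so by normality (ii) holds almost always. Thus almost all $\delta$ are active. At an active $\delta$ we have $(\circledast)$, because the members of $\Gamma_{\delta+1}$ are predense in $D$.

*Part 2.* Take $D=B$. Almost every $\delta$ is settled, with $A=B|\delta$ a subalgebra in $M_\delta$ closed under $\pi_\xi$ for all $\xi<\delta$. By the choice of labels, $A=(\bigcup_{\xi<\delta}B_\xi)|\delta$. So in the construction of $B_\delta$ the very first stage, namely $\delta$, was active. The map $j:A^+\to B_\delta\lessdot B$ produced there witnesses $(\circledast)$. $\square_{1.9}$

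**1.10 Claim (successor steps).** Let $\mathbf p=(B,\mathcal Y,\bar M)\in IS$.

1) Adding commitments which satisfy 1.3(a),(b) at new points of $\operatorname{Dom}\bar M$ gives a faithful extension.

2) If $G\subseteq B$ is generic, then $\bar M[G]=\langle M_\delta[G\cap B|\delta]:\delta\text{ good}\rangle$ is an oracle. Any name for a member of its filter is forced to include some fixed member of $\mathcal D_{\bar M}$.

3) Suppose $B$ forces $(\dot R,\mathcal Y[G],\bar M[G])\in IS$, and let $B'$ be the completion of $B*\dot R$. Then $\mathbf p*\dot R:=(B',\mathcal Y,\bar M)$ is in $IS$ and $\le^*$-extends $\mathbf p$. If $\dot R$ is forced to be faithful over $(\{0,1\},\mathcal Y[G],\bar M[G])$, then $\mathbf p\le_f\mathbf p*\dot R$.

*Proof.* 1) This follows from 1.7(1).

2) By the c.c.c., a name for a club is forced to include an old club. Also, a nice name for $Y\subseteq\omega_1$ almost always restricts to a $B|\delta$-name in $M_\delta$ for $Y\cap\delta$.

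3) Fix a name for a labelling of $\dot R$. By (2), almost every $\delta$ is good for $\mathbf p$ and is forced to be good for $\dot R$. By 1.2(4), almost always $\dot R|\delta$ has a $B|\delta$-name in $M_\delta$, and the conditions $(b,\check r)$ with $b,r\in\delta\times\delta$ are dense both in $B'|\delta$ and in $(B|\delta)*(\dot R|\delta)$. The two-step iteration theorem over $M_\delta$ now shows that $\delta$ is good for $\mathbf p*\dot R$.

For faithfulness, fix $G$ and put $g=G\cap B|\delta$. Let $e,e'$ be the evaluations for $B,B'$, and let $H,H'$ be the filters which they induce. For $c\in(B'|\delta)^+$:

- $e\rho(c)\in G$ iff $c$ is compatible with every member of $H$;
- $\pi e'(c)\in G$ iff some condition of $R$ forces $c\in H'$.

In $M_\delta[g]$, the quotients of $(B|\delta)^+$ and $(B'|\delta)^+$ by $g$ are $\{0,1\}^+$ and $(R|\delta)^+$. So the equivalence of these two statements is (F) for $R$, applied to $c/g$. $\square_{1.10}$

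**1.11 Conclusion.** Assume $\square_{\omega_1}$. Let $\mathbf p_0\in IS$, and let a rule assign to each $\le_f$-increasing $\langle\mathbf p_k:k\le i\rangle$, $i<\omega_2$, a faithful extension of $\mathbf p_i$. Then:

- (a) some $\le_f$-increasing $\langle\mathbf p_i:i<\omega_2\rangle$ follows the rule at every successor step;
- (b) $\bigcup_iB_i$ is c.c.c., has size $\le\aleph_2$, and forces $2^{\aleph_0}\le\aleph_2$;
- (c) if the oracle $\bar M$ is kept fixed, and sets $S_i\subseteq\operatorname{Dom}\bar M$ increasing modulo $\mathcal D_{\bar M}$ are prescribed, with $\mathbf p_0$ and the rule respecting them, we can have $\operatorname{Dom}\mathcal Y_i=S_i$ for all $i$.

*Proof.* Fix clubs $K_\alpha\subseteq\alpha$, for limit $\alpha<\omega_2$, of order type $\le\omega_1$, with $K_\beta=K_\alpha\cap\beta$ whenever $\beta$ is a limit point of $K_\alpha$. At a limit $\alpha$ apply 1.9 to $\langle\mathbf p_i:i\in K_\alpha\rangle$. If its order type is countable, take a standard limit. Otherwise the coherence of the $K_\alpha$ gives the hypothesis of 1.9(2). By transitivity this proves (a).

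Any $\aleph_1$ conditions lie in one $B_i$, so the union is c.c.c. Counting names gives (b).

For (c), the set $S$ produced at a limit $\alpha$ is almost contained in $S_\alpha$, by normality. Discard $S\setminus S_\alpha$ and add arbitrary commitments on $S_\alpha\setminus S$. This leaves the algebra unchanged, so 1.9(2) still applies later. $\square_{1.11}$

**1.12 Discussion.** The rule is arbitrary, so it can carry any bookkeeping of the steps in 1.10. In particular, a new $\dot\nu_\delta$ can be chosen in any prescribed set which contains a generic real over $M_\delta[G\cap B|\delta]$. For random forcing, every non-null set does.

Faithful iterands can be built for every commitment. Run the recursion of 1.9(1) for the constant $\omega$-chain $(\{0,1\},\mathcal Y,\bar M)$. After each step we may enlarge $D_{\delta+1}$ to any countable algebra in which the members of $\Gamma_{\delta+1}$ stay predense, and add that algebra to $\Gamma_{\delta+1}$. The verification of $(\circledast)$ is unaffected.

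We now show that $\le_f$ cannot be replaced by $\le^*$.

**1.13 Claim.** Suppose that for every $\delta\in\operatorname{Dom}\bar M$, $\mathcal Y$ commits to random forcing and to a real $\nu_\delta\in2^\omega$ random over $M_\delta$. For each $n$ there are $R$ and $E\in\mathcal D_{\bar M}$ such that $(R,\mathcal Y,\bar M)\in IS$ and $R$ forces that an open set of measure $\le2^{-n}$ covers $\{\nu_\delta:\delta\in E\}$.

*Proof.* For each $k$ choose independent clopen sets $W_{k,i}$, $i<\omega$, of measure $2^{-n-k-1}$. For $x\in\omega^\omega$, the open set $O_n(x)=\bigcup_kW_{k,x(k)}$ has measure $\le2^{-n}$.

We modify the recursion of 1.9(1) for the constant trivial chain. Let $D_\omega$ be the field of subsets of $\omega^\omega$ generated by the sets $t_{k,i}=\{x:x(k)=i\}$, labelled in $\omega\times\omega$. Let $\Gamma_\omega$ consist of the partitions $\{t_{k,i}:i<\omega\}$. These define a name $\dot x$ for a member of $\omega^\omega$. We maintain:

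> $(\dagger)$ For each nonzero $d\in D_\delta$ there is $k$ such that $d$ meets $t_{k,i}$ for infinitely many $i$.

This holds at the start and is preserved by unions. For $\delta$ to be active, require also that $\langle t_{k,i}:k,i<\omega\rangle\in M_\delta$.

Let $\delta$ be active, so $A=D_\delta$. Let $C_0=\{0,1\}^+$ be the random algebra of $M_\delta$, let $H_0\subseteq C_0$ be the generic filter of $\nu_\delta$, and let $\rho:A^+\to C_0$ be the projection. Put
$$u=[\![\eta_\delta\in O_n(\dot x)]\!]\in A^+.$$
If $a\in A$ meets $t_{k,i}$, then $\rho(a\wedge t_{k,i})=1$ by 1.5(3), and so
$$\rho(a\wedge u)\ge\rho(a\wedge t_{k,i}\wedge W_{k,i})=W_{k,i}.$$
By $(\dagger)$ and independence, $\rho(a\wedge u)=1$ for every nonzero $a\in A$.

Let $j:A^+\to D_{\delta+1}$ be the quotient map by the ideal $\{c:\rho(c\wedge u)\notin H_0\}$. It is injective on $A$, so we may assume that it fixes $A$. It sends $u$ and all members of $H_0$ to $1$.

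It is also $M_\delta$-complete. [Why? If $j(c)\ne0$ and $X\in M_\delta$ is predense, then $\bigvee_{y\in X}\rho(c\wedge y\wedge u)=\rho(c\wedge u)\in H_0$. By genericity one of the terms is in $H_0$, so $j(c\wedge y)\ne0$ for some $y\in X$.] Define $\Gamma_{\delta+1}$ as in 1.9.

To check $(\dagger)$, suppose that $j(c)\ne0$ and that all the sets
$$F_k=\{i:\rho(c\wedge t_{k,i}\wedge u)\in H_0\}$$
are finite. Their sequence lies in $M_\delta[H_0]$. Random forcing is $\omega^\omega$-bounding, so some $f\in\omega^\omega\cap M_\delta$ satisfies $F_k\subseteq f(k)$ for all $k$. By $(\dagger)$ for $A$, the set $\{t_{k,i}:k<\omega,\ i\ge f(k)\}\in M_\delta$ is predense in $A$, hence in $D_{\delta+1}$. But $j(c)$ meets none of its members, a contradiction.

Let $R$ be the completion of $\bigcup_\delta D_\delta$, and let $E$ be the set of active stages. As in 1.9, $E\in\mathcal D_{\bar M}$ and the maps $j$ are evaluations into $R$. So $(R,\mathcal Y,\bar M)\in IS$ by 1.5(2). For $\delta\in E$, the equation $j(u)=1$ says that $R$ forces $\nu_\delta\in O_n(\dot x)$. $\square_{1.13}$

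**1.14 Conclusion.** Some $\le^*$-increasing $\omega$-chain in $IS$, with constant oracle and constant commitment, has no $\le^*$-upper bound.

*Proof.* By 1.1 there is an oracle $\bar M$. Choose $\mathcal Y$ as in 1.13 and let $\mathbf p_0=(\{0,1\},\mathcal Y,\bar M)$. Given $\mathbf p_n$, apply 1.13 in its generic extension to $\bar M[G]$ and $n$, obtaining $\dot R_n$. By 1.10(3), $\mathbf p_{n+1}=\mathbf p_n*\dot R_n$ is a $\le^*$-extension in $IS$.

By 1.10(2) there is $E_n\in\mathcal D_{\bar M}$ such that $B_{n+1}$ forces $\{\nu_\delta:\delta\in E_n\}$ into an open set of measure $\le2^{-n}$. Put $E=\bigcap_nE_n$. Any $B$ with $B_n\lessdot B$ for all $n$ then forces $\{\nu_\delta:\delta\in E\}$ into a null $G_\delta$ set $\dot N$.

Suppose $B$ is the algebra of an upper bound. Almost every $\delta\in E$ is good for it and carries the original model and commitment. Also, almost always a code for $\dot N$ has a $B|\delta$-name in $M_\delta$. For such $\delta$, the real $\nu_\delta$ is forced to be random over a model containing this code, and so to avoid $\dot N$. This is a contradiction. $\square_{1.14}$

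**1.15 Remark.** Mixing in other kinds of commitment does not help. Suppose only that $\mathbf p$ has random commitments on a positive set $S'$, and fix an enumeration of each $\delta\times\delta$ in $M_\delta$. Over any $\mathbf q_n\ge^*\mathbf p$ with the same oracle, build $\dot R_n$ as in 1.13 with three changes:

- Use $u=1$ for $\delta\notin S'$.
- Keep the algebras atomless by taking, after each step, the free product with $D_\omega$, an enlargement allowed in 1.12.
- At active $\delta\in S'$, replace $\dot x$ by its image $\dot x_{n,\delta}$ under the back-and-forth isomorphism $D_\omega\cong D_\delta$ determined by the enumeration. For this name $(\dagger)$ is automatic.

In a common upper bound of the $\mathbf q_n*\dot R_n$, the sequence of these algebras and their generic filters almost always restricts to a member of $M_\delta[G\cap B|\delta]$, by 1.10(2). That model then codes the null set $\bigcap_nO_n(x_{n,\delta})$, which contains $\nu_\delta$ for almost all $\delta\in S'$. So there is no such upper bound. Hence clause (e) of [Sh:669, 1.14], which allows arbitrary $\le^*$-steps to be prescribed, also needs a restriction.
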